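# Any Finite Set of Ordered Structures Lies on the Vertices of a Two-Dimensional Extended Configurational Polyhedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that configurational polyhedra (CP) based on graph energy can place any prescribed finite set of binary ordered structures on their vertices, using two coordinates. Earlier enumerations of small cells found three or four vertices beyond those of the conventional CP. The vertices obtained here are extremal among all periodic structures of the infinite lattice. On any Bravais lattice, two real linear combinations of pair adjacency matrices suffice, and structures share a vertex only if no such combination can distinguish them. On the fcc, bcc and simple cubic lattices, the nearest-neighbor figure alone suffices when matrix weights are allowed, and each vertex then holds exactly one structure up to symmetry. The restriction to finite sets cannot be removed.

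## I. Introduction

In the generalized Ising model (GIM), a configurational property of an alloy is a linear function of cluster correlations [1]. Its extreme values are attained at vertices of the configurational polyhedron (CP), which depends only on the lattice and the chosen figures [2]. Pair figures expose few structures in this way. Among the 154158 fcc structures with at most 16 atoms per cell, Seko, Shitara and Tanaka found 68 vertices with pairs up to third neighbors, and 646 with pairs up to fourth neighbors [3]. Inverse design has also identified structures that are not ground states of any radial pair interaction in the class examined [4].

Yuge proposed using the graph energies of linear combinations of adjacency matrices as coordinates [5,6]. For fcc cells of at most 16 atoms, the resulting extended CP kept the conventional vertices. It gained three more at composition 1/2 and four more at 3/4 [6]. This evidence is numerical, and the outcome depends on the combinations chosen [5]. It leaves open whether retention can be guaranteed, which structures can be added, and whether the vertices survive competition with larger cells.

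The present study answers these questions with the coordinates allowed to depend on the structures to be exposed. Several ingredients come from earlier work:

- The surface cost in Lemma 2 is a version of the segregation mechanism of Freericks, Lieb and Ueltschi [7].
- Expansions of band energies in closed walks are standard for the Falicov–Kimball model [8].
- The compactness step in Lemma 4 is the usual route to a Peierls bound [9].
- Lemma 5 uses the reduction modulo a prime behind Lucas congruences [10], and Fourier monomials as in scenery reconstruction [11].

## II. Methodology

Let $\Lambda$ be a Bravais lattice with basis $b_1,\dots,b_d$ and point group $W$. A *structure* is a periodic function $\sigma:\Lambda\to\{0,1\}$ of arbitrary period, where 1 denotes element A. Its composition is $x(\sigma)$, and $P=P_\sigma$ is the diagonal matrix with entries $\sigma(y)$.

A pair figure $R$ is a $W$-orbit of nonzero lattice vectors. If $T_R$ is its adjacency matrix on the empty lattice, the adjacency matrix of Refs. [5,6] is $A_R=PT_RP$. Let $\tau$ be the trace per site of a periodic operator, and $|X|=(X^*X)^{1/2}$. Then $\tau|X|$ is a norm, and $|\tau(XU)|\le\|U\|\,\tau|X|$.

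The GIM pair correlation is $\tau A_R^2$. The graph energy of a finite real combination $\sum_R J_RA_R$ is
$$E_J(\sigma)=\tau|PJP|,\qquad J=\sum_R J_RT_R. \tag{1}$$
Two structures are *isospectral* if $PJP$ has the same density of states for both, for every such $J$.

We also use matrix weights on the nearest-neighbor (1NN) figure $\mathcal N$. With $T=T_{\mathcal N}$ and real symmetric $\nu\times\nu$ matrices $K_i$, put
$$E_M(\sigma)=\tau|M|,\qquad M=K_0\otimes1+K_1\otimes P+K_2\otimes T. \tag{2}$$
Here $\tau$ includes the trace over the $\nu$ labels. This is the energy of a weighted graph with $\nu$ nodes per site, whose weights do not depend on bond direction.

For given coordinates, the CP at composition $x$ is the closed convex hull of the points of *all* structures of that composition. A point is a *vertex* if it maximizes every linear form in some nonempty open set of forms.

**Bloch decomposition.** Fix $n$, put $N=n^d$, and let $\Omega_n$ be the finite set of $n\Lambda$-periodic structures. Let $\Gamma$ be the group of the $N$ wave vectors $G$ with $e^{iG\cdot v}=1$ on $n\Lambda$. We write $J_{yz}=J(y-z)$, denote the Fourier symbol by $\hat J$, and give the Brillouin zone measure one.

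For $\eta\in\Omega_n$, the operator $P_\eta JP_\eta$ decomposes into the matrices
$$\Pi_\eta D_J(k)\Pi_\eta,\qquad \Pi_\eta=\big(\hat\eta(G-G')\big)_{G,G'\in\Gamma},\qquad D_J(k)=\operatorname{diag}\hat J(k+G),$$
and $\tau=N^{-1}\int dk\operatorname{tr}$. The matrix $\Pi_\eta$ is a projection of rank $Nx(\eta)$.

Intermediate steps use *smooth kernels*, for which $\hat J$ is real, $W$-invariant and $C^\infty$. Put $\|J\|_*=\sum_v(1+|v|)|J(v)|$.

**Comparison with short periods.** Tile $\Lambda$ by cells of $n\Lambda$. On each tile, a structure $\sigma$ agrees with exactly one $\zeta\in\Omega_n$, the *type* of the tile. Let $\zeta_y$ be the type of the tile containing $y$, and let $\rho_\zeta$ be the fraction of tiles of type $\zeta$. For a function $F$ of the structure, define
$$\bar F(\sigma)=\sum_{\zeta\in\Omega_n}\rho_\zeta F(\zeta).$$
In particular, $\bar x=x$.

Let $\delta_i$ be the density of sites with $\sigma(y+nb_i)\ne\sigma(y)$, and put $\delta=\sum_i\delta_i$. Then $\delta=0$ exactly on $\Omega_n$. Adjacent tiles differ in type only if one of them contains such a site. Joining $y$ to $y+v$ by basis steps therefore gives
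$$\text{density of }\{y:\zeta_y\ne\zeta_{y+v}\}\le C|v|\,\delta. \tag{3}$$
Constants never depend on $\sigma$.

**Lemma 1.** For every smooth kernel, $|E_J-\bar E_J|\le C\|J\|_*\delta$, where $C$ depends only on $\Lambda$ and $n$.

*Proof.* Let $\chi_\zeta$ project on the tiles of type $\zeta$, and put $H_\zeta=P_\zeta JP_\zeta$. Consider a periodic operator whose $(y,z)$ entry is bounded by $|J(y-z)|$ and vanishes when $\zeta_y=\zeta_z$. Splitting it into diagonals and using (3) bounds its norm $\tau|\cdot|$ by $C\|J\|_*\delta$. This applies to $P_\sigma JP_\sigma-\sum_\zeta\chi_\zeta H_\zeta\chi_\zeta$ and to each $\chi_\zeta H_\zeta(1-\chi_\zeta)$.

Dropping subscripts, we have
$$\tau|\chi H\chi|\le\tau(\chi|H|)\le\tau|\chi H|\le\tau|\chi H\chi|+\tau|\chi H(1-\chi)|.$$
The first inequality follows by splitting $H$ into positive and negative parts, and the second from $|H|=H\operatorname{sgn}H$. Finally, $\tau(\chi_\zeta|H_\zeta|)=\rho_\zeta E_J(\zeta)$. Summing over $\zeta$ proves the lemma. ∎

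The same proof gives $|E_M-\bar E_M|\le C_M\delta$.

## III. Results and Discussions

**Theorem 1.** For every Bravais lattice and every $n$, there are two combinations $J_1,J_2$ of the form (1) with the following property. In the plane $(E_{J_1},E_{J_2})$, every $\eta\in\Omega_n$ lies at a vertex of the CP of its composition. Any structure of that composition at the same vertex belongs to $\Omega_n$ and is isospectral to $\eta$.

**Theorem 2.** For the fcc, bcc and simple cubic lattices and every $n$, there are two 1NN matrices $M_1,M_2$ of the form (2) with the following property. In the plane $(E_{M_1},E_{M_2})$, every $\eta\in\Omega_n$ lies at a vertex. The only structures at that vertex are the space-group images of $\eta$. This holds with or without fixing the composition.

Every finite set of structures lies in some $\Omega_n$. Both theorems therefore retain the vertex structures of any conventional CP obtained by enumeration. Distinct vertices of a pair CP stay distinct in Theorem 1, because isospectral structures have equal pair correlations. For fcc, $\Omega_8$ contains every configuration of the $4\times4\times4$ supercell of Ref. [6].

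With the 1NN figure alone, the conventional CP at fixed composition is a segment. Theorem 2 gives at least $\binom{N}{Nx}/(48N)$ vertices from the same figure, whenever $Nx$ is an integer.

Longer pairs cannot give the conventional CP this property. Write fcc as the integer vectors $v$ with even coordinate sum, and set $\chi_i=(-1)^{v_i}$ and $\lambda=(-1)^{(v_1+v_2+v_3)/2}$. The $\pm1$ spin patterns $\chi_1$ and $\lambda$ are L1$_0$ and L1$_1$. The pattern
$$\tfrac12(\chi_1+\chi_2+\lambda-\chi_1\chi_2\lambda)$$
is also $\pm1$-valued and equiatomic. Two of its four Fourier modes are point-group images of $\chi_1$, and two are images of $\lambda$. All its pair correlations thus lie midway between those of L1$_0$ and L1$_1$, which differ already at 1NN. It is a vertex of no pair CP containing that figure, yet both theorems expose it with $n=2$.

The scalar form (1) with a fixed list of figures could not give Theorem 2 either. All structures with sufficiently separated A atoms would have zero adjacency matrices and share one point.

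**The finiteness restriction is sharp.** Suppose a CP with finitely many coordinates (1) or (2) is not a single point. Choose structures of its composition whose points span it affinely, and stack slabs of them with equal thickness. As the thickness grows, $\delta\to0$ for a common period $n$. By Lemma 1, the point of the stack tends to the barycenter, which is in the relative interior. Thick stacks are therefore not vertices.

Both proofs follow one plan. We place the short-period structures near a parabola, and then make interfaces so costly that no other structure competes.

### Scalar weights

Let $h(k)$ be the distance from $k$ to $\Gamma$, and put $u_i(k)=|1-e^{ink\cdot b_i}|^2$. Choose $r>0$ so small that $\{h\le5r\}$ is a disjoint union of balls on which every $u_i<1$.

Choose smooth kernels $a,b$ whose symbols are nonnegative functions of $h$ with equal integrals. Require $\hat a>0$ exactly on $\{h>4r\}$ and $\hat b>0$ exactly on $\{h<r\}$. Put $V=a-b$, so that $V(0)=0$.

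**Lemma 2.** There is $c>0$ such that $E_V\le x\int|\hat V|-c\,\delta$, with equality on $\Omega_n$.

*Proof.* Equality on $\Omega_n$ holds because $D_V(k)$ is scalar. For a general structure, let $Q_+$ be the projection on the positive spectrum of $PVP$, and put $Q_-=P-Q_+$. Then
$$\Delta:=x\!\int|\hat V|-E_V=\tau\big[(a+b)P\big]-\tau\big[(a-b)(Q_+-Q_-)\big]=2\tau(bQ_+)+2\tau(aQ_-).$$
With $\|X\|_2^2=\tau(X^*X)$, we get
$$\tau(aPbP)=\|a^{1/2}Pb^{1/2}\|_2^2\le2\|a^{1/2}Q_+b^{1/2}\|_2^2+2\|a^{1/2}Q_-b^{1/2}\|_2^2\le\|V\|\,\Delta.$$
The left side equals $\sum_q|\hat\sigma(q)|^2\int\hat a(k+q)\hat b(k)\,dk$. The integral is continuous in $q$ and positive on the compact set $\{h\ge5r\}$. Hence $\Delta\ge c'\sum_{h(q)\ge5r}|\hat\sigma(q)|^2$ for some $c'>0$.

Since $\sigma$ is binary, $|\sigma(y+nb_i)-2\sigma(y)+\sigma(y-nb_i)|$ counts the sites $y\pm nb_i$ occupied differently from $y$. This integer has mean $2\delta_i$, so its mean square is at least $2\delta_i$. Parseval's identity gives $\sum|\hat\sigma|^2u_i^2\ge2\delta_i$ and $\sum|\hat\sigma|^2u_i=\delta_i$. As $0\le u_i\le4$,
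$$\delta_i\le\sum_q|\hat\sigma(q)|^2(u_i^2-u_i)\le12\sum_{u_i(q)\ge1}|\hat\sigma(q)|^2.$$
Every $q$ in the last sum has $h(q)>5r$, which completes the proof. ∎

For a real diagonal matrix $D$ indexed by $\Gamma$, let $\Theta_\eta(D)$ be the determinant of its compression to the range of $\Pi_\eta$. Put
$$\Psi_\eta=\prod_{w\in W}\Theta_{\eta\circ w}.$$
Divide $\Omega_n$ into *classes* according to the polynomial $\Psi_\eta$. The roots of $\mu\mapsto\Psi_\eta(D_J(k)-\mu)$ are the Bloch eigenvalues, on the A sites, of all the images $\eta\circ w$. Members of one class therefore have equal composition, are isospectral, and have equal $E_J$ for every smooth kernel. Pure B forms its own class, to which we assign the value $U_\eta=0$ below.

**Lemma 3.** There is a nonempty open set $\mathcal U$ of vectors $U=(U_\eta)$, indexed by the other classes, with the following property. For each $U\in\mathcal U$ there are a smooth kernel $J$ and a constant $\kappa$ such that
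$$E_J(\eta)=U_\eta+\kappa x(\eta)\ \text{ on }\Omega_n,\qquad J(0)=0,$$
$$\hat J>0\text{ on }\{h\ge4r\},\qquad \hat J<0\text{ on }\{h\le r\}.$$

*Proof.* We first show that distinct polynomials $\Psi_\eta$ are coprime. By the Cauchy–Binet formula, $\Theta_\eta$ has degree at most one in each variable $D_G$. Its irreducible factors therefore involve disjoint sets of variables. Since $\Pi_\eta$ is circulant, the shifts $D_G\mapsto D_{G+H}$ preserve $\Theta_\eta$. They are transitive on the variables, and hence on the factors.

Together with $\Theta_\eta(1)=1$, this shows that any one irreducible factor determines $\Theta_\eta$. A common factor of $\Psi_\eta$ and $\Psi_\zeta$ thus gives $\Theta_{\eta\circ w}=\Theta_{\zeta\circ w'}$ for some $w,w'$. Applying $W$ to the variables gives $\Psi_\eta=\Psi_\zeta$.

Next put
$$f_\eta(D)=\sum_w\operatorname{tr}|\Pi_{\eta\circ w}D\Pi_{\eta\circ w}|,$$
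and suppose $\sum c_\eta f_\eta=0$, with one term per class other than pure B. Replace $D$ by $D-\mu$ and differentiate twice in $\mu$. The counting measures of the roots of $\Psi_\eta(D-\mu)$ then satisfy the same relation. Integrating $\log|\mu|$ gives $\sum c_\eta\log|\Psi_\eta(D)|=0$ wherever no $\Psi_\eta$ vanishes. Hence
$$\sum c_\eta\nabla\Psi_\eta/\Psi_\eta=0$$
as rational functions. By coprimality the poles cannot cancel, so every $c_\eta=0$.

We can therefore choose matrices $D^{(j)}$ for which the vectors $(f_\eta(D^{(j)}))_\eta$ form a basis. Let $\mathcal U$ be the open cone of their positive combinations.

Choose a small ball $B\subset\{2r<h<3r\}$ whose images $w(B+G)$ are pairwise disjoint. Take smooth functions $\beta_j\ge0$ with disjoint compact supports in $B$. Define
$$\hat J\big(w(k+G)\big)=\sum_j\beta_j(k)D^{(j)}_G\qquad(k\in B),$$
and $\hat J=0$ elsewhere. The Bloch formula gives $E_J(\eta)=\sum_j(\int\beta_j)f_\eta(D^{(j)})$, which realizes every $U\in\mathcal U$.

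Finally, add to $\hat J$ a smooth function of $h$ that vanishes on $\{2r\le h\le3r\}$, has the required signs, and makes $\int\hat J=0$. Its Bloch matrices are scalar and vanish wherever the previous ones are nonzero. It therefore adds only a multiple of $x(\eta)$ to the energy. ∎

*Proof of Theorem 1.* Choose $U\in\mathcal U$ with distinct nonzero entries. Choose $\varepsilon>0$ so small that $(U_\eta-\varepsilon U_\eta^2)_\eta\in\mathcal U$ and $4\varepsilon\max|U_\eta|<1$. Let $J_1^0$ and $J_2^0$ realize these two vectors as in Lemma 3. With the constants of Lemmas 1 and 2, fix $K$ such that
$$cK\ge1+C\big(\|J_2^0\|_*+2\|J_1^0\|_*+3\big).$$

Let $J_1$ and $J_2$ be the truncations of $J_1^0$ and $J_2^0+KV$ to a large ball in $\Lambda$. Both have the form (1). Put $J_2'=J_2-KV$. The errors $\|J_1-J_1^0\|_*$ and $\|J_2'-J_2^0\|_*$ can be made arbitrarily small, so $\hat J_2'$ keeps the sign conditions of Lemma 3.

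The triangle inequality gives $E_{J_2}\le KE_V+E_{J_2'}$. Equality holds on $\Omega_n$: wherever $\hat V(k)\ne0$, all entries of $D_{J_2'}(k)$ share its sign. For $F_t=E_{J_2}-tE_{J_1}$ and $|t|\le2$, Lemmas 1 and 2 now give
$$F_t(\sigma)\le\bar F_t(\sigma)-\delta(\sigma). \tag{4}$$

On $\Omega_n$, the value $F_t(\zeta)$ depends only on the class of $\zeta$. Up to the truncation error, it equals $(1-t)U_\zeta-\varepsilon U_\zeta^2+\kappa_tx(\zeta)$ for a constant $\kappa_t$. At $t_\eta=1-2\varepsilon U_\eta$,
$$(1-t_\eta)U_\zeta-\varepsilon U_\zeta^2=\varepsilon U_\eta^2-\varepsilon(U_\zeta-U_\eta)^2.$$
For a large enough ball and $t$ near $t_\eta$, the function $F_t-\kappa_tx$ on $\Omega_n$ is therefore maximal exactly on the class of $\eta$. One ball works for all of the finitely many $\eta$.

If $x(\sigma)=x(\eta)$, then $\bar x=x$ and (4) give $F_t(\sigma)\le F_t(\eta)-\delta(\sigma)$. Equality $F_t(\sigma)=F_t(\eta)$ forces $\sigma\in\Omega_n$, in the class of $\eta$. The positive multiples of these $F_t$ form an open set of linear forms. ∎

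### The nearest-neighbor figure

Now let $\Lambda$ be one of the three cubic lattices, and put $S=2P-1$. A *walk average* is a real linear combination of traces $\tau(X_1\cdots X_m)$ with $X_j\in\{1,S,T\}$. It is invariant under the space group.

Suppose the diagonal entry of an operator $X$ at $y$ is bounded by $\beta$ and is a translation-covariant function of the occupations within $m$ steps. It equals its value for $\zeta_y$ unless the type changes within that distance. By (3),
$$|\tau X-\overline{\tau X}|\le Cm^4\beta\,\delta. \tag{5}$$

**Lemma 4.** Let $n'=(N^2)!$, and let $\delta'$ be $\delta$ for the period $n'$. There is a walk average $\mathcal D$ with $\mathcal D=0$ on $\Omega_n$ and $\mathcal D\ge\delta'$ for all structures.

*Proof.* We use three theorems on polynomial identities [12].

- (Amitsur–Levitzki) Complex $N\times N$ matrices satisfy $q:=\sum_\pi\operatorname{sgn}(\pi)Y_{\pi(1)}\cdots Y_{\pi(2N)}=0$.
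- (Rowen) If a ring satisfying this identity has no nonzero nilpotent ideal, then every nonzero ideal contains a nonzero central element.
- (Posner–Rowen) If such a ring is prime, then inverting its nonzero central elements gives an algebra of dimension at most $N^2$ over the fraction field of the center.

Let the $Y_j$ range over words in $S$ and $T$. By the Bloch decomposition, every resulting $q$ vanishes on $\Omega_n$.

Conversely, suppose all of them vanish for a configuration $\sigma\in\{0,1\}^\Lambda$, not assumed periodic. The unital complex algebra $\mathcal A$ generated by $S$ and $T$ then satisfies the identity. It is closed under adjoints, so it has no nonzero nilpotent ideal.

Let $Z\in\mathcal A$ be central. For real $\kappa$, put $f(y)=\sum_vZ_{y,y+v}e^{\kappa\cdot v}$, a finite sum bounded in $y$. The relation $ZT=TZ$ gives
$$\sum_{s\in\mathcal N}e^{\kappa\cdot s}\,[f(y+s)-f(y)]=0.$$
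A bounded harmonic function of a random walk whose steps generate $\Lambda$ is constant [13]. This holds for every $\kappa$, so $Z$ is a convolution. Because $Z$ commutes with $S$, its kernel is supported on the group $L$ of periods of $\sigma$.

The center thus has no zero divisors, and Rowen's theorem shows that $\mathcal A$ is prime. Hence $\sum_{j\le N^2}Z_jT^j=0$ for central $Z_j$ that are not all zero.

The symbols $\hat Z_j$ are invariant under every wave vector $G$ annihilating $L$. Each trigonometric polynomial $\hat T(k+G)$ is therefore a root of $\sum_j\hat Z_j(k)X^j$. These roots are distinct, since $\mathcal N$ generates $\Lambda$. So $L$ has index at most $N^2$, and $\sigma\in\Omega_{n'}$.

The configurations with $\sigma(n'b_i)\ne\sigma(0)$ for some $i$ form a compact set. For each of them, some entry $(q^*q)_{yy}$ is positive, and this entry depends on finitely many occupations. A finite sum of such entries is therefore bounded below by a positive constant on the whole set. Averaging over translations and rescaling gives $\mathcal D$ as a positive combination of terms $\tau(q^*q)$. ∎

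**Lemma 5.** For every $n$, every space-group-invariant real function on $\Omega_n$ is the restriction of a walk average.

*Proof.* Consider closed paths $\gamma=(G_1,\dots,G_r)$ in $\Gamma$, with $G_1=G_{r+1}=0$. Let $\hat s_\eta$ be the Fourier transform of $2\eta-1$, and define
$$B_\eta(\gamma)=\prod_j\hat s_\eta(G_j-G_{j+1}),\qquad \mu_\gamma(\mathbf m)=\int\prod_j\hat T(k+G_j)^{m_j}\,dk$$
for $\mathbf m\in\mathbb Z_{\ge0}^r$. The Bloch formula gives
$$\tau(T^{m_1}S\cdots T^{m_r}S)=\sum_\gamma B_\eta(\gamma)\,\mu_\gamma(\mathbf m). \tag{6}$$

*Step 1: for fixed $r$, the distinct functions $\mu_\gamma$ are linearly independent.*

Regard $\hat T(k+G)$ as the Laurent polynomial $\sum_{s\in\mathcal N}e^{iG\cdot s}z^s$ over $\mathbb Z[e^{2\pi i/n}]$. Then $\mu_\gamma(\mathbf m)$ is a constant term. Take a prime $p\equiv1\pmod n$ and reduce modulo a prime ideal above it. The residue field is $\mathbb F_p$, so $f(z)^p\equiv f(z^p)$ for each such polynomial. Consequently, for given $\mathbf m,\mathbf m'$ and all large $a$,
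$$\mu_\gamma(\mathbf m+p^a\mathbf m')\equiv\mu_\gamma(\mathbf m)\,\mu_\gamma(\mathbf m').$$

The reduced functions $\gamma\mapsto\mu_\gamma(\mathbf m)$ thus span a unital algebra. For large $p$, it separates the finitely many distinct $\mu_\gamma$, so it contains every function on that finite set. The matrix of their values has full rank modulo the ideal, and hence over $\mathbb C$.

*Step 2: if the points of $\gamma$ fill a subgroup $\Gamma_0$ and $\mu_{\gamma'}=\mu_\gamma$, then $\gamma'\in W\gamma$.*

A sum of $p$ vectors in $\mathcal N$ equals $ps$, with $s\in\mathcal N$, only if all of them equal $s$. Let $\mathbf 1_j$ be the $j$th unit multi-index. For $\sum m_j=p$ we obtain
$$\mu_\gamma(\mathbf m+p\mathbf 1_1)\equiv\hat T\Big(\sum_jm_jG_j\Big).$$
Choose $\mathbf m=\mathbf 1_i+\mathbf 1_j+(n-1)\mathbf 1_l+(p-n-1)\mathbf 1_1$. Since infinitely many $p$ are available,
$$\hat T(G_i+G_j-G_l)=\hat T(G_i'+G_j'-G_l').$$
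The value $\hat T(G)=|\mathcal N|$ occurs only at $G=0$. Hence $G_j\mapsto G_j'$ is a well-defined homomorphism $\psi$ on $\Gamma_0$.

Define homomorphisms $\phi,\phi'$ from $\Lambda$ to the character group of $\Gamma_0$ by
$$\phi(v)(G)=e^{iG\cdot v},\qquad\phi'(v)(G)=e^{i\psi(G)\cdot v}.$$
We write this group additively. For $H_1,\dots,H_m\in\Gamma_0$,
$$\int\prod_i\hat T(k+H_i)\,dk=\sum_{s_1+\dots+s_m=0}\ \prod_i\phi(s_i)(H_i).$$
The left side is a value of $\mu_\gamma$, and the same formula holds for $\gamma'$ with $\phi'$. Characters are linearly independent. So $\phi$ and $\phi'$ send the closed $m$-step walks to the same multiset of $m$-tuples.

For $m=2$, this gives a permutation of $\mathcal N$ that commutes with negation and carries $\phi$ to $\phi'$. For $m=4$, that permutation matches the walks made of two cancelling pairs. The remaining four-step walks therefore also have equal multisets of images. We now show that $\phi'=\phi\circ w$ for some $w\in W$.

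- *Simple cubic.* The permutation of $\mathcal N=\{\pm b_i\}$ already belongs to $W$.

- *bcc.* Here $\mathcal N=\{\pm d_1,\dots,\pm d_4\}$ with $\sum d_i=0$. The remaining walks are the orderings of $\pm(d_1,\dots,d_4)$. All permutations of the $d_i$, and inversion, belong to $W$.

- *fcc.* Here $\mathcal N$ consists of the directed edges of a regular tetrahedron, and $W$ is generated by its vertex permutations and inversion. The remaining walks are the orderings of the sides of a directed four-cycle. So the side sequence $(c_1,c_2,c_3,c_4)$ of such a cycle under $\phi$ is a reordering of one under $\phi'$.

  The group $W$ realizes cyclic shifts and reversal of these sequences. After relabeling, either they agree or the second is $(c_1,c_3,c_2,c_4)$. In the latter case, comparing the images of all six edges gives $c_1+c_2=\pm(c_1+c_3)$. The plus sign gives $c_2=c_3$. The minus sign gives $c_4=c_1$, since $\sum c_i=0$, and the sequences are then reversals of each other. The four sides generate $\Lambda$, so $\phi'=\phi\circ w$ in every case.

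Thus $\psi$ is the restriction of an element of $W$, as claimed.

*Step 3: conclusion.*

If the lemma fails, there are invariant real weights $c_\zeta$, not all zero, with $\sum_{\zeta\in\Omega_n}c_\zeta F(\zeta)=0$ for every walk average $F$. By (6), Steps 1 and 2, and the invariance of $c$,
$$\sum_\zeta c_\zeta B_\zeta(\gamma)=0\quad\text{whenever $\gamma$ fills a subgroup.} \tag{7}$$

Let $\Gamma_\zeta$ be the group generated by the support of $\hat s_\zeta$. Choose $\eta$ with $c_\eta\ne0$ and $\Gamma_\eta$ maximal. Choose a closed path $\gamma_0$ filling $\Gamma_\eta$ with $B_\eta(\gamma_0)\ne0$. By maximality, every $\zeta$ with $c_\zeta B_\zeta(\gamma_0)\ne0$ has $\Gamma_\zeta=\Gamma_\eta$. It follows that
$$\sum_\zeta c_\zeta B_\zeta(\gamma_0)B_\zeta(\gamma)=0$$
for every closed path $\gamma$. If $\gamma$ stays in $\Gamma_\eta$, this is (7) for the concatenated path. Otherwise every term vanishes.

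The functions $\zeta\mapsto B_\zeta(\gamma)$ are all the Fourier monomials of total wave vector zero, so they span the translation-invariant functions on $\Omega_n$. The translation-invariant function $c_\zeta B_\zeta(\gamma_0)$ must therefore vanish. This contradicts the choice of $\eta$ and $\gamma_0$. ∎

**Lemma 6.** Fix a tiling period, a walk average $F$ and $\varepsilon>0$. There is an $M$ of the form (2) such that $E_M=F+\text{const}+\mathcal R$, where $|\mathcal R|\le\varepsilon$ and $|\mathcal R-\bar{\mathcal R}|\le\varepsilon\delta$.

*Proof.* Put $f(\xi)=\sqrt{1+\xi^2}$. If $L$ has the form (2), so does
$$\begin{pmatrix}1&L-\mu\\L-\mu&-1\end{pmatrix},$$
and its energy is $2\tau f(L-\mu)$. By taking direct sums, $\tau g(L)$ is a graph energy for every finite combination $g(\xi)=\sum c_jf(\xi-\mu_j)$ with $c_j\ge0$.

For $m\ge3$, the derivatives $g^{(3)}(0),\dots,g^{(m)}(0)$ can be prescribed freely. Otherwise their convex cone would lie in a half-space, and a nontrivial combination of $f^{(3)},\dots,f^{(m)}$ would be nonnegative on $\mathbb R$. Its integral is zero, so it would vanish. Then $f''=(1+\xi^2)^{-3/2}$ would solve a linear differential equation with constant coefficients. This is impossible, because $f''$ is not entire.

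Pad the words in $F$ with identity matrices to a common length $m\ge3$. For a word $X_1\cdots X_m$, form a block matrix $L_\pm$ on a ring of $m$ labels. Put $X_j$ in blocks $(j,j+1)$ and $(j+1,j)$, and multiply $X_m$ by $\pm1$. Both $\tau L_\pm$ and $\tau L_\pm^2$ are independent of $\sigma$.

A closed $m$-step walk on the ring crosses the signed edge an odd number of times only if it circles the ring. The $X_j$ are real symmetric, so both directions give the same trace. Hence
$$\tau L_+^m-\tau L_-^m=4m\,\tau(X_1\cdots X_m).$$
We can therefore write $F=\sum_l\alpha_l\,\tau L_l^m$ with real $\alpha_l$.

Choose $g_l$ whose Taylor coefficients $g_{l,j}$ vanish for $3\le j<m$ and equal $\alpha_l$ for $j=m$. For small $\lambda>0$,
$$\lambda^{-m}\sum_l\tau g_l(\lambda L_l)=\text{const}+F+\sum_l\sum_{j>m}g_{l,j}\lambda^{j-m}\,\tau L_l^j.$$
The left side is a graph energy of the form (2). Each $g_l$ is analytic in the unit disk, so $|g_{l,j}|\le C2^j$. Also $\|L_l\|\le24$. By (5), the last sum $\mathcal R$ satisfies $|\mathcal R|\le C\lambda$ and $|\mathcal R-\bar{\mathcal R}|\le C\lambda\delta$. Take $\lambda$ small. ∎

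*Proof of Theorem 2.* Use the tiling of period $n'$ from Lemma 4, and note that $\Omega_n\subset\Omega_{n'}$. Number the space-group orbits in $\Omega_{n'}$ by $U=1,\dots,m$. By Lemma 5, there are walk averages $F_1$ and $F_2$ equal to $U$ and $-U^2$ on $\Omega_{n'}$. By (5), $|F_i-\bar F_i|\le C_1\delta'$.

Put $K=1+(1+3m)(C_1+1)$. Apply Lemma 6 to $F_1$ and to $F_2-K\mathcal D$, with $\varepsilon\le1$. This gives matrices $M_1,M_2$ and remainders $\mathcal R_1,\mathcal R_2$. Define
$$\Phi_t=F_2+\mathcal R_2+t(F_1+\mathcal R_1).$$
Omitting additive constants, for $0<t<3m$ we have
$$E_{M_2}+tE_{M_1}=\Phi_t-K\mathcal D\le\bar\Phi_t-\delta',$$
with equality on $\Omega_n$.

Fix $\eta\in\Omega_n$. At $t=2U_\eta$,
$$F_2(\zeta)+tF_1(\zeta)=U_\eta^2-(U_\zeta-U_\eta)^2\qquad(\zeta\in\Omega_{n'}).$$
For small $\varepsilon$ and $t$ near $2U_\eta$, the invariant function $\Phi_t$ on $\Omega_{n'}$ is therefore maximal exactly on the orbit of $\eta$. It follows that $\eta$ maximizes $E_{M_2}+tE_{M_1}$ among all structures. Any other maximizer has $\delta'=0$ and lies in the same orbit. ∎

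Both theorems are existence results. The weights depend on $n$, and we have not estimated the range needed in Theorem 1 or the size $\nu$ in Theorem 2. We make no claim about the particular coordinates plotted in Refs. [5,6].

## IV. Conclusions

Two graph energies can expose any finite set of binary ordered structures as vertices, against competitors of every cell size. The set may include all enumerated conventional vertices, together with structures that pair correlations of any range fail to expose. Scalar combinations of adjacency matrices achieve this up to isospectrality on every Bravais lattice. On the cubic lattices, matrix weights on the nearest-neighbor figure achieve it up to space-group symmetry. No CP with finitely many such coordinates, other than a single point, can expose all periodic structures at once.
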